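\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nroots}{\#\mathrm{roots}}
\newcommand{\type}{\mathrm{type}}

\title{Counterexamples to the Casas-Alvero conjecture in degree $mp^k$: linearly many distinct roots, and the case of rational roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent The Casas-Alvero conjecture is known in degree $12$, and in degree $mp^k$ when $p$ is not a bad prime for degree $m$. In the other degrees, a counterexample is known to have at least five distinct roots. We show that for every $m$ and every prime $p\nmid m$, bad or not, the conjecture holds in degree $d=mp^k$ for all polynomials with at most $d/m^{7m+1}$ distinct roots. It also holds for all polynomials that split over a number field of degree at most $d/(km^{7m+1})$. In the degrees $d=24,48,96,\dots$, up to $d/2+1$ distinct roots can be allowed. Finally, we prove the conjecture for polynomials with rational roots in an explicit set of degrees of lower density at least $13/60$. We do not settle any new degree in full.
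\end{abstract}

\tableofcontents

\section{Introduction and overview} \label{intro}

\textbf{(\ref{intro}.1)} We are concerned with a question that arose from \cite{CA}.

\begin{conj}[Casas-Alvero] \label{CAconj}
A polynomial $f\in\CC[x]$ of degree $d\geq 1$ that has a root in common with each of $f^{(1)},\dots,f^{(d-1)}$ has only one distinct root.
\end{conj}

\noindent We use the terminology of Castryck, Laterveer and Ouna\"ies \cite{CLO}. A counterexample $f$ is called a \emph{CA-polynomial}. Its number of distinct roots is $\nroots(f)$, and $\type(f)+1$ is the smallest size of a set of roots of $f$ that contains a root of each of $f^{(1)},\dots,f^{(d-1)}$. A prime $p$ is \emph{bad for degree $m$} if the analogue of Conjecture~\ref{CAconj} for Hasse derivatives fails in degree $m$ over $\overline{\mathbb{F}}_p$.\\

\noindent \textbf{(\ref{intro}.2)} Graf von Bothmer, Labs, Schicho and van de Woestijne \cite{GLSW} proved the conjecture in degree $mp^k$ whenever $p$ is not bad for degree $m$. The bad primes are known for $m\leq 7$ \cite{DD,CS,CLO}, and can be bounded once the conjecture is known in degree $m$ \cite{SS}. The first degree that escapes this method is $12=3\cdot 2^2$. It was settled in \cite{CLO} by a long computation. Degree $20$ is open, and the general proof in \cite{Ghosh} is conditional on an unproved analytic hypothesis.

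For the open degrees, the results closest to ours are also in \cite{CLO}:
\begin{itemize}
\item every CA-polynomial has at least five distinct roots \cite[Theorem~13]{CLO};
\item in degree $p+1$, its roots cannot all be rational, or lie in a number field unramified at $p$ \cite[Proposition~19 and the remark after it]{CLO}.
\end{itemize}
We know of no improvement to either statement in the literature. Later work has excluded type $2$ in degree $20$ \cite{Massri}, has shown that the centred normal form of a counterexample has at least four terms \cite{Marashdeh}, and has bounded the dimension of the variety of counterexamples \cite{Ghosh2,GSS}.\\

\noindent \textbf{(\ref{intro}.3)} Section~\ref{general} contains the tools that work in every degree. They show that a CA-polynomial of degree $d$ with $r$ distinct roots
\begin{itemize}
\item has a root of multiplicity greater than $d-r^{2\,\type(f)+3}$,
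\item satisfies $\log d\leq 2^{r-1}(2r+1)\log r$.
\end{itemize}
So $r$ is at least of the order $\log\log d$.\\

\noindent \textbf{(\ref{intro}.4)} Our main result, proved in Section~\ref{special}, replaces this by a linear bound in the degrees $mp^k$.

\begin{thm} \label{mainthm}
Let $p$ be a prime, let $k,m\geq 1$ be integers with $p\nmid m$, and let $f$ be a CA-polynomial of degree $d=mp^k$.
\begin{enumerate}
\item[(a)] One has $\nroots(f)>d/m^{7m+1}$.
\item[(b)] If the roots of $f$ lie in a number field $K$, then every prime of $K$ above $p$ has ramification index greater than $d/(km^{7m+1})$.
\end{enumerate}
If $p>m$, the exponent $7m+1$ can be replaced by $m+2$ in both statements.
\end{thm}

\noindent For fixed $m$, the bound in (a) is within a constant factor of the trivial upper bound $d$, uniformly in $p$ and $k$. We do not assume the conjecture in degree $m$, and $p$ may be bad for degree $m$. (If $p<m$, it always is \cite[Corollary~1.6]{GSS}.)\\

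\noindent \textbf{(\ref{intro}.5)} For polynomials with rational roots, we obtain a set of degrees of positive lower density. The degrees $p+1$ treated in \cite{CLO} have density zero.

\begin{defn}
A positive integer $d$ is \emph{admissible} if
\[ 2^{a+1}-(d \bmod 2^{a+1}) \, > \, b-a \]
whenever $2^a<2^b$ are two successive terms of the binary expansion of $d$.
\end{defn}

\begin{thm} \label{rationalthm}
In every admissible degree, Conjecture~\ref{CAconj} holds for the polynomials whose roots are all rational. For every $B>0$, at most $B/30$ multiples of $4$ in $[1,B]$ are not admissible. In particular, the admissible degrees have lower density at least $13/60$.
\end{thm}

\noindent This is proved in Section~\ref{rational}. It applies, e.g., to the degrees $28$, $36$, $40$, $56$, $88$ and $100$, none of which has the form $p+1$.\\

\noindent \textbf{(\ref{intro}.6)} In Section~\ref{twelve} we consider the family to which degree $12$ belongs. Here the constant of Theorem~\ref{mainthm}(a) can be raised to $1/2$.

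\begin{thm} \label{twelvethm}
A CA-polynomial of degree $d=3\cdot 2^k$, with $k\geq 1$, has at least $d/2+2$ distinct roots, each of multiplicity at most $d/3$.
\end{thm}

\noindent For $d=24$ this gives at least $14$ distinct roots instead of $5$. It also bounds the multiplicities by $8$, where the bound in \cite{Massri} is $14$.\\

\noindent \textbf{(\ref{intro}.7)} The use of $p$-adic valuations goes back to Draisma and de Jong \cite{DD}, following \cite{GLSW}. We apply it to the power sums of the roots divided by $d$. These retain the conditions on the derivatives of order not divisible by $p^k$, which become vacuous when $f$ itself is reduced mod $p$.

Three further ideas are borrowed. The first is that products of polynomially recursive sequences are polynomially recursive \cite{Stanley} (see \cite{BBY,Wibmer} for the zeros of such sequences). The second is to multiply recurrent sequences whose zeros together cover an interval, as in the proof of the Crittenden--Vanden Eynden theorem given in \cite{BBMST}. The third is to restrict a power sum to exponents divisible by a large power of $p$, as in Skolem's method.

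\section{Constraints in arbitrary degree} \label{general}

\noindent \textbf{(\ref{general}.1)} From now on, $f$ is a monic CA-polynomial of degree $d$. We write $Z$ for its set of roots, $r=\#Z\geq 2$, and $n_z$ for the multiplicity of $z\in Z$. For $w\in\CC$, put
\[ F_w(X)=\prod_{z\in Z}\bigl(1+(w-z)X\bigr)^{n_z}=\sum_{j}E_j(w)X^j, \]
where $E_j=0$ for $j<0$ and for $j>d$. Since $F_w(X)=X^df(w+1/X)$, we have $E_j=f^{(d-j)}/(d-j)!$ for $0\leq j\leq d$. Hence there is a set $W\subset Z$ with $\type(f)+1$ elements such that
\begin{equation} \label{cover}
\text{for every $j\geq 1$, there is a $w\in W$ with $E_j(w)=0$.}
\end{equation}
(For $j\geq d$, any root will do.)\\

\noindent \textbf{(\ref{general}.2)} We first show that if there are few roots, then one of them accounts for almost all of the degree.

\begin{prop} \label{multiplicity}
Let $\tau=\type(f)+1$ and $n_{\max}=\max_z n_z$. Then
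\[ d-n_{\max} \, < \, \tfrac{1}{2}\,\tau\,(r-1)^{2\tau}. \]
\end{prop}

\noindent \textsc{Proof:} Put $s=r-1$ and fix $w\in W$. Consider the polynomials
\[ A=\prod_{z\in Z\setminus\{w\}}\bigl(1+(w-z)X\bigr)=\sum_{i=0}^sA_iX^i, \qquad B=\frac{XAF_w'}{F_w}=\sum_{i=1}^sB_iX^i. \]
They satisfy $A_0=1$, $A_s\neq 0$ and $B_s=(d-n_w)A_s$. Comparing coefficients in $XAF_w'=BF_w$ gives
\[ jE_j(w)=\sum_{i=1}^s\bigl(B_i-(j-i)A_i\bigr)E_{j-i}(w). \]
So the column vectors $V_{w,j}=(E_j(w),\dots,E_{j-s+1}(w))^{\mathsf T}$ satisfy
\[ jV_{w,j}=M_w(j)V_{w,j-1}, \]
where $M_w(Y)$ is the $s\times s$ matrix with first row $(B_i-(Y-i)A_i)_{1\leq i\leq s}$, with $Y$ on the subdiagonal, and with zeros elsewhere. Its determinant is
\[ \pm A_sY^{s-1}(d-n_w+s-Y). \]

Now let $V_j=\bigotimes_{w\in W}V_{w,j}$ and $M(Y)=\bigotimes_{w\in W}M_w(Y)$. The matrix $M(Y)$ has size $N=s^\tau$ and entries of degree at most $\tau$. We have $j^\tau V_j=M(j)V_{j-1}$, and $M(j)$ is invertible for $1\leq j\leq d-n_{\max}$. The row vector $u_0=(1,0,\dots,0)$ satisfies $u_0V_j=\prod_{w\in W}E_j(w)$. By (\ref{cover}), this is $0$ for $j\geq 1$, whereas $u_0V_0=1$.

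For a row vector $u\in\CC(Y)^N$, define $(\Phi u)(Y)=u(Y+1)M(Y+1)$. The vectors $u_i=\Phi^iu_0$ have polynomial entries of degree at most $i\tau$. From
\[ u_{i+1}(j)V_j=(j+1)^\tau u_i(j+1)V_{j+1} \]
we get by induction that
\begin{equation} \label{kill}
 u_i(j)V_j=0 \qquad \text{for all } i\geq 0, \ j\geq 1.
\end{equation}
Let $\nu\leq N$ be maximal such that $u_0,\dots,u_{\nu-1}$ are linearly independent over $\CC(Y)$, and let $U$ be their span. Since $\Phi$ is semilinear and $u_\nu\in U$, we have $\Phi U\subset U$. The module $U\cap\CC[Y]^N$ has a torsion-free quotient in $\CC[Y]^N$, so it is a direct summand of rank $\nu$. Therefore
\[ U_j=\{\,u(j) \mid u\in U\cap\CC[Y]^N\,\} \]
has dimension $\nu$ for every integer $j$. The inclusion $\Phi U\subset U$ gives $U_jM(j)\subset U_{j-1}$, and this is an equality for $1\leq j\leq d-n_{\max}$.

The matrix with rows $u_0,\dots,u_{\nu-1}$ has a nonzero $\nu\times\nu$ minor, of degree at most $\tau\binom{N}{2}$. Suppose that $d-n_{\max}>\tau\binom{N}{2}$. Then this minor is nonzero at some $j\in\{1,\dots,d-n_{\max}\}$. For this $j$ the vectors $u_i(j)$ span $U_j$, so $U_jV_j=0$ by (\ref{kill}). It follows that
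\[ U_{j-1}V_{j-1}=U_jM(j)V_{j-1}=U_jV_j=0. \]
Repeating this step, we arrive at $U_0V_0=0$, which contradicts $u_0V_0=1$. Hence $d-n_{\max}\leq\tau\binom{N}{2}<\frac12\tau N^2$. \hfill $\blacksquare$\\

\noindent \textbf{(\ref{general}.3)} Let $p$ be a prime, and let $v:\CC\to\mathbb{R}\cup\{+\infty\}$ be a valuation that extends the $p$-adic valuation of $\mathbb{Q}$, with $v(p)=1$. If a number field $K\subset\CC$ and a prime of $K$ above $p$ are given, we choose $v$ so that it induces that prime. Let $\OO$ be the valuation ring and $\mm$ its maximal ideal. A bar denotes reduction modulo $\mm$.

Choose two roots of $f$ whose difference has minimal valuation, and move them to $0$ and $1$ by an affine change of variable. This preserves the Casas-Alvero property and the multiplicities, and roots in $K$ remain in $K$. So we may assume that
\begin{equation} \label{normal}
 \{0,1\}\subset Z\subset\OO.
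\end{equation}
Write $f=\sum_{j=0}^d\binom{d}{j}a_jx^{d-j}$. For $0\leq j\leq d$ we then have
\[ E_j=\binom{d}{j}P_j, \qquad \text{where } P_j(x)=\sum_{i=0}^j\binom{j}{i}a_ix^{j-i}. \]
The next lemma is well known; see \cite{DD} and \cite[proof of Proposition~15]{CLO}.

\begin{lem} \label{integral}
If $Z\subset\OO$, then $P_j\in\OO[x]$ for $0\leq j\leq d$. In particular, $v(E_j(w))\geq v\binom{d}{j}$ for all $w\in\OO$.
\end{lem}

\noindent \textsc{Proof:} We have $a_0=1$. For $j\geq 1$, the polynomial $P_j$ has a root in $\OO$ by (\ref{cover}). So $a_j$ is an $\OO$-linear combination of $a_0,\dots,a_{j-1}$, and we conclude by induction. \hfill $\blacksquare$\\

\noindent For a function $\phi:Z\to\CC$, define
\[ L(\phi)=\frac{1}{d}\sum_{z\in Z}n_z\phi(z), \qquad \text{and put} \qquad \sigma_j(w)=L\bigl((w-x)^j\bigr). \]
The \emph{mass} of a subset $C\subset Z$ is $\sum_{z\in C}n_z$. It equals $d\cdot L(\one_C)$, where $\one_C$ is the indicator function of $C$. A \emph{residue class} of $Z$ is an equivalence class for congruence modulo $\mm$. By (\ref{normal}) there are at least two of these.

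\begin{lem} \label{functional}
Suppose that $q=p^k$ divides $d$, with $k\geq 1$.
\begin{enumerate}
\item[(i)] $L(g)\in\OO$ for all $g\in\OO[x]$.
\item[(ii)] If $C$ is a residue class of $Z$, then $L(g\one_C)\in\OO$ for all $g\in\OO[x]$. In particular, the mass of $C$ is a multiple of $q$.
\item[(iii)] For each $j=1,\dots,q$ there is a $w\in Z$ with
\[ v(\sigma_j(w))\geq\max\{1,\log_p(q/j)\}. \]
\end{enumerate}
\end{lem}

\noindent \textsc{Proof:} Let $w\in\OO$ and $j\geq 1$. Newton's identity, divided by $d$, reads
\begin{equation} \label{newton}
 \frac{j}{d}E_j(w)=\sum_{i=0}^{j-1}(-1)^{j-i-1}E_i(w)\,\sigma_{j-i}(w).
\end{equation}
The left-hand side is $\binom{d-1}{j-1}P_j(w)$ if $j\leq d$, and $0$ otherwise. By Lemma~\ref{integral} it lies in $\OO$, as do the $E_i(w)$. Since $E_0=1$, induction gives $\sigma_j(w)\in\OO$ for all $j$. Taking $w=0$ and noting that $L(1)=1$, we obtain (i).

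For (ii), the monic polynomials $\prod_{z\in C}(x-z)$ and $\prod_{z\in Z\setminus C}(x-z)$ have a unit as their resultant, so they generate the unit ideal of $\OO[x]$. Hence $\one_C$ is the restriction to $Z$ of an element of $\OO[x]$, and (i) applies. Taking $g=1$ gives the statement on the mass.

For (iii), take $w\in Z$ with $E_j(w)=0$. By (\ref{newton}), $\sigma_j(w)$ is an $\OO$-linear combination of the $E_i(w)$ with $1\leq i<j$. From $i\binom{d}{i}=d\binom{d-1}{i-1}$ we get $v(E_i(w))\geq k-v(i)$. Finally, $i<j\leq q$ implies $v(i)\leq\min\{k-1,\log_pj\}$. \hfill $\blacksquare$\\

\noindent \textbf{(\ref{general}.4)} Together with Proposition~\ref{multiplicity}, this bounds $d$ in terms of $r$.

\begin{cor} \label{alldegrees}
Every prime power dividing $d$ is smaller than $r^{2r+1}$, and
\[ \log d\leq 2^{r-1}(2r+1)\log r. \]
\end{cor}

\noindent \textsc{Proof:} Fix a root $z_0$ of maximal multiplicity. There are fewer than $2^{r-1}$ non-empty subsets of $Z\setminus\{z_0\}$. By Proposition~\ref{multiplicity} and $\tau\leq r$, each has mass smaller than $r^{2r+1}$. If $p^k$ divides $d$, then it divides one of these masses: apply Lemma~\ref{functional}(ii) to a residue class that does not contain $z_0$. So $d$ divides the product of these masses. \hfill $\blacksquare$

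\section{Stronger constraints in degree $mp^k$} \label{special}

\noindent \textbf{(\ref{special}.1)} In this section we prove Theorem~\ref{mainthm}. Let $q=p^k$ and $d=mq$ with $p\nmid m$, and keep the notation of \textbf{(\ref{general}.3)}. We treat two situations at once, each with its own positive integer $R$:
\begin{itemize}
\item[(A)] $R=r$;
\item[(B)] $Z\subset K$, the prime of $K$ induced by $v$ has ramification index $e$, and $R=ek$.
\end{itemize}
In situation (B), two roots $z,z'$ in the same residue class satisfy $v(z-z')\geq 1/e$. In both situations we have to show that
\begin{equation} \label{goal}
 q<R\,m^{m+1} \ \text{ if } p>m, \qquad\qquad q<R\,m^{7m} \ \text{ if } p<m.
\end{equation}

The idea is that $Z$ falls into at most $m$ clusters. If $R$ is much smaller than $q$, then for suitable $j$ the number $\sigma_j(w)$ is close to a recurrent sequence in $j$ that depends only on the cluster of $w$. By Lemma~\ref{functional}(iii), the product of these sequences is small on a long interval, and hence at $j=0$. But its value at $j=0$ is a positive rational number of small height.\\

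\noindent \textbf{(\ref{special}.2)} \emph{The case $p>m$.} Let $C_1,\dots,C_T$ be the residue classes of $Z$ and choose $y_l\in C_l$. By Lemma~\ref{functional}(ii), the mass of $C_l$ is $m_lq$ for a positive integer $m_l$. We have $\sum_lm_l=m$, so $2\leq T\leq m$. Put
\[ \eta_{l,i}=L\bigl((x-y_l)^i\one_{C_l}\bigr)\in\OO. \]
Then $\eta_{l,0}=m_l/m$, and we claim that $\eta_{l,i}\in\mm$ for $i>R$. In situation (A), the polynomial $(x-y_l)^i$ is congruent modulo $\mm$ to a multiple of $\prod_{z\in C_l}(x-z)$, so the claim follows from Lemma~\ref{functional}(ii). In situation (B), the definition of $L$ gives $v(\eta_{l,i})\geq i/e-k>0$.

For $h=1,\dots,T$ and $j\geq 0$, define an element of $\OO/\mm$ by
\[ S_h(j)=\sum_{l\neq h}\ \sum_{i=0}^R(-1)^i\binom{j}{i}\,\overline{\eta}_{l,i}\,(\overline{y}_h-\overline{y}_l)^{j-i}. \]
Let $w\in C_h$ and $j>R$. By Lemma~\ref{functional}(i), $\sigma_j(w)\equiv\sigma_j(y_h)$ modulo $\mm$. On each class $C_l$, expand $(y_h-x)^j$ in powers of $x-y_l$. The class $C_h$ contributes $\pm\eta_{h,j}\in\mm$, so the reduction of $\sigma_j(w)$ equals $S_h(j)$. By Lemma~\ref{functional}(iii), the product $\Pi(j)=\prod_hS_h(j)$ therefore vanishes for $R<j\leq q$. On the other hand,
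\[ \Pi(0)=\prod_{h=1}^T\frac{m-m_h}{m}\neq 0 \quad\text{in } \OO/\mm, \]
because $0<m-m_h<p$.

A product $\binom{j}{i}\binom{j}{i'}$ is an integer linear combination of the $\binom{j}{i''}$ with $i''\leq i+i'$. So $\Pi$ is a linear combination of sequences $\binom{j}{i}\Theta^j$, where $i\leq TR$ and $\Theta$ ranges over at most $(T-1)^T$ nonzero values. It therefore satisfies the linear recurrence with characteristic polynomial $\prod_\Theta(X-\Theta)^{TR+1}$. This recurrence can be run in both directions. Since $\Pi(0)\neq 0$, the number of consecutive zeros of $\Pi$ is smaller than the order of the recurrence. Hence
\[ q<R+(T-1)^T(TR+1)\leq R\,T^{T+1}\leq R\,m^{m+1}. \]
This proves the first half of (\ref{goal}).\\

\noindent \textbf{(\ref{special}.3)} \emph{The case $p<m$.} Now $p$ may divide $m-m_h$, and we need more precision than reduction modulo $\mm$ provides. Let $C_1,\dots,C_T$ now denote the classes of $Z$ for the equivalence relation $v(z-z')\geq 1/R$. We call them \emph{clusters}. Again choose $y_l\in C_l$ and put $\eta_{l,i}=L((x-y_l)^i\one_{C_l})$.

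\begin{lem} \label{clusters}
One has $v(\eta_{l,i})\geq i/R-1$ for all $i\geq 0$, and the mass of each cluster is a multiple of $q$.
\end{lem}

\noindent \textsc{Proof:} In situation (B), the clusters are the residue classes. By Lemma~\ref{functional}(ii) and the definition of $L$, their masses are multiples of $q$ and
\[ v(\eta_{l,i})\geq\max\{0,\,k(i/R-1)\}\geq i/R-1. \]

In situation (A), let $\phi=(x-y_l)^i\one_{C_l}$. We claim that its divided differences at distinct roots $z_0,\dots,z_a$ satisfy
\[ v\bigl(\phi[z_0,\dots,z_a]\bigr)\geq (i-a)/R. \]
If none of these roots lies in $C_l$, the divided difference is $0$. If all of them do, it is the complete homogeneous symmetric polynomial of degree $i-a$ in $z_0-y_l,\dots,z_a-y_l$ (zero if $a>i$), and the claim is clear. In the remaining case we may assume, by symmetry, that $z_0\in C_l$ and $z_a\notin C_l$. Then $v(z_a-z_0)<1/R$, and the claim follows by induction on $a$ from
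\[ \phi[z_0,\dots,z_a]=\frac{\phi[z_1,\dots,z_a]-\phi[z_0,\dots,z_{a-1}]}{z_a-z_0}. \]
Now write $Z=\{z_0,\dots,z_{r-1}\}$. By Newton's interpolation formula,
\[ \phi=\sum_{a=0}^{r-1}\phi[z_0,\dots,z_a]\,(x-z_0)\cdots(x-z_{a-1}) \]
as functions on $Z$. Since $R=r$, Lemma~\ref{functional}(i) gives $v(\eta_{l,i})\geq(i-r+1)/R>i/R-1$. In particular, the rational number $\eta_{l,0}$ has valuation greater than $-1$, hence at least $0$. So $q$ divides the mass $d\,\eta_{l,0}$. \hfill $\blacksquare$\\

\noindent Write $m_lq$ for the mass of $C_l$. As before, $\sum_lm_l=m$ and $2\leq T\leq m$.\\

\noindent \textbf{(\ref{special}.4)} Put $\lambda=\log_pm$, and let $Q$ be the smallest power of $p$ with $Q\geq pRm^{2m}$. Since $p<m$, we have
\begin{equation} \label{Qbounds}
 v(Q)\geq 1+\log_pR+2m\lambda \qquad\text{and}\qquad Q<R\,m^{2m+2}.
\end{equation}
For $h\neq l$ let $\theta_{hl}=(y_h-y_l)^Q$, and for $n\geq 0$ let
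\[ S_h(n)=\sum_{l\neq h}\frac{m_l}{m}\,\theta_{hl}^{\,n}\in\OO. \]

\begin{lem} \label{approx}
If $w\in C_h$ and $n\geq 1$, then $v\bigl(\sigma_{nQ}(w)-S_h(n)\bigr)\geq 2m\lambda$.
\end{lem}

\noindent \textsc{Proof:} Let $j=nQ$. On the cluster $C_l$, write
\[ w-x=(y_h-y_l)+\xi_l, \qquad\text{where } \xi_l=(w-y_h)-(x-y_l). \]
Since $v(w-y_h)\geq 1/R$, Lemma~\ref{clusters} gives $v(L(\xi_l^i\one_{C_l}))\geq i/R-1$. By the binomial theorem,
\[ \sigma_j(w)-S_h(n)=\sum_{l=1}^T\sum_{i=1}^j\binom{j}{i}(y_h-y_l)^{j-i}L(\xi_l^i\one_{C_l}). \]
We have $v\binom{j}{i}\geq v(j)-v(i)\geq v(Q)-\log_pi$. So by (\ref{Qbounds}), each term has valuation at least
\[ 2m\lambda+\frac{i}{R}-\log_p\frac{i}{R}. \]
This is at least $2m\lambda$, because $t\geq\log_pt$ for all real $t>0$. \hfill $\blacksquare$\\

\noindent \textbf{(\ref{special}.5)} We can now prove the second half of (\ref{goal}). Suppose that $q\geq Rm^{7m}$. For $n\leq m^{3m-2}$, the bounds (\ref{Qbounds}) give $nQ\leq Rm^{5m}\leq q/m^{2m}$. Hence Lemmas~\ref{functional}(iii) and~\ref{approx} show that
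\begin{equation} \label{small}
 \text{for each $n=1,\dots,m^{3m-2}$, there is an $h$ with $v(S_h(n))\geq 2m\lambda$.}
\end{equation}

The $\theta_{hl}$ need not be units. We therefore look for a range of $n$ in which each $\theta_{hl}^n$ either has small valuation or is negligible. The numbers $v(y_h-y_l)$ with $h\neq l$ take at most $T-1$ values. Indeed, the partition of $\{y_1,\dots,y_T\}$ defined by $v(y-y')\geq t$ becomes strictly finer each time $t$ passes one of them. By (\ref{normal}), one of the values is $0$. So the $v(\theta_{hl})$ take at most $T-2$ positive values. Consider the $T-1$ integers
\[ n_0=m^m(4m)^i, \qquad i=0,\dots,T-2. \]
For a given positive number $t$, at most one of them satisfies $\lambda/2<n_0t\leq 2m\lambda$. We can therefore choose $n_0$ among them such that, for all $h\neq l$,
\begin{equation} \label{gap}
 n_0\,v(\theta_{hl})\leq\lambda/2 \qquad\text{or}\qquad n_0\,v(\theta_{hl})>2m\lambda.
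\end{equation}
Note that $2n_0\leq 2\cdot 4^{m-2}m^{2m-2}\leq m^{3m-2}$.

Let $I_h$ be the set of $l\neq h$ for which the first alternative in (\ref{gap}) holds. It is non-empty, because $y_h$ is incongruent to some $y_l$ modulo $\mm$. Define
\[ \Pi(n)=\prod_{h=1}^T\ \sum_{l\in I_h}\frac{m_l}{m}\,\theta_{hl}^{\,n}. \]
All factors lie in $\OO$. For $n\geq n_0$, the $h$th factor differs from $S_h(n)$ by an element of valuation greater than $2m\lambda$. So (\ref{small}) gives
\[ v(\Pi(n))\geq 2m\lambda \qquad\text{for } n_0\leq n<2n_0. \]

The sequence $\Pi$ is a linear combination of at most $m^m\leq n_0$ geometric sequences. Their ratios $\Theta$ are nonzero and satisfy $0\leq v(\Theta)\leq m\lambda/(2n_0)$. Let $\Theta_0$ be a ratio of maximal valuation, and put $\Pi^\ast(n)=\Theta_0^{-n}\Pi(n)$. Then
\[ v(\Pi^\ast(n))\geq m\lambda \qquad\text{for } n_0\leq n<2n_0. \]
The polynomial $\prod_\Theta(1-\Theta_0\Theta^{-1}X)=1+\sum_{i\geq 1}c_iX^i$ lies in $\OO[x]$ and has degree at most $n_0$, and
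\[ \Pi^\ast(n)=-\sum_{i\geq 1}c_i\,\Pi^\ast(n+i) \qquad\text{for all } n\geq 0. \]
By descending induction on $n$, we find $v(\Pi(0))=v(\Pi^\ast(0))\geq m\lambda$. But $m^T\Pi(0)$ is a product of $T\leq m$ integers between $1$ and $m-1$, and $p\nmid m$. So $v(\Pi(0))<m\lambda$. This contradiction proves (\ref{goal}), and with it Theorem~\ref{mainthm}. \hfill $\blacksquare$

\section{Polynomials with rational roots} \label{rational}

\noindent \textbf{(\ref{rational}.1)} We turn to Theorem~\ref{rationalthm} and take $p=2$. We use Kummer's theorem on binomial coefficients in the following form: for $0\leq j\leq n$,
\begin{equation} \label{kummer}
 v\binom{n}{j}=\#\{\,i\geq 1 \mid (j\bmod 2^i)>(n\bmod 2^i)\,\}.
\end{equation}
In particular, $\binom{n}{j}$ is odd if and only if the binary expansions of $j$ and $n-j$ have no term in common.

Suppose that $d$ is admissible and that the roots of $f$ are rational. After the normalization (\ref{normal}) they lie in $\mathbb{Z}_{(2)}$. So there are exactly two residue classes $C$ and $C'$, say of masses $N\geq N'$. For $w\in C$ we have
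\begin{equation} \label{bigclass}
 F_w(X)\equiv(1+X)^{N'} \pmod 2.
\end{equation}
Thus $E_{N'}(w)$ is a unit, and $\binom{d}{N'}$ is odd by Lemma~\ref{integral}. Hence the binary expansions of $N$ and $N'$ have no term in common.

Let $2^a$ be the largest term of $N'$. Since $N\geq N'$, some term of $N$ exceeds $2^a$. Let $2^b$ be the smallest such term. Then $2^a<2^b$ are successive terms of $d$, and
\[ N=N_0+N_1 \qquad\text{with } 0\leq N_0<2^a \text{ and } v(N_1)=b. \]
Put $s=(d\bmod 2^{a+1})=N'+N_0$ and $g=b-a+1\geq 2$. Admissibility gives $s+g\leq 2^{a+1}$. Since $N'\geq 2^a$, we obtain
\begin{equation} \label{room}
 N_0+g\,\leq\,2^a\,\leq\,2^a+N_0\,\leq\,s\,\leq\,2^{a+1}-g.
\end{equation}
In particular $a\geq 1$. We will show that $E_{2^a}(w)\neq 0$ for all $w\in Z$, contradicting (\ref{cover}). For $w\in C$ this follows from (\ref{bigclass}), because $\binom{N'}{2^a}$ is odd.\\

\noindent \textbf{(\ref{rational}.2)} Let $w\in C'$. In $\mathbb{Z}_{(2)}[[X]]$ we can write $F_w=(1+X)^{N_1}H$, where
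\[ H=(1+X)^{N_0}\prod_{z\in C}\left(1+\frac{(w-z-1)X}{1+X}\right)^{n_z}\prod_{z\in C'}\bigl(1+(w-z)X\bigr)^{n_z}. \]
Let $H_j$ be the coefficient of $X^j$ in $H$. The numbers $w-z-1$ for $z\in C$, and $w-z$ for $z\in C'$, are divisible by $2$. This has two consequences. First, $H\equiv(1+X)^{N_0}$ modulo $2$. Second, modulo $2^g$, the series $H$ is a linear combination of the series
\[ (1+X)^{N_0-i}X^{i+i'} \qquad\text{with } i,i'\geq 0 \text{ and } i+i'\leq g-1. \]
So $(1+X)^{g-1}H$ is congruent modulo $2^g$ to a polynomial of degree at most $N_0+2g-2$. Looking at its coefficient of $X^{j+g-1}$, we find
\begin{equation} \label{Hrec}
 H_j+\sum_{i=1}^{g-1}\binom{g-1}{i}H_{j+i}\equiv 0\pmod{2^g} \qquad\text{for all } j\geq N_0+g.
\end{equation}

By (\ref{kummer}), we have $v\binom{N_1}{j}=b-v(j)$ for $0<j<2^{a+1}$. Therefore
\[ (1+X)^{N_1}\equiv 1+2^{g-1}X^{2^a} \quad\text{modulo } \bigl(2^g,\,X^{2^{a+1}}\bigr). \]
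It follows that
\begin{equation} \label{EH}
 E_j(w)\equiv H_j+2^{g-1}\binom{N_0}{j-2^a}\pmod{2^g} \qquad\text{for } 2^a\leq j<2^{a+1}.
\end{equation}

Now consider the indices $j=s+1,\dots,s+g-1$. By (\ref{room}), they satisfy $2^a+N_0<j<2^{a+1}$, so the binomial coefficient in (\ref{EH}) is zero. Moreover, $(j\bmod 2^i)>(d\bmod 2^i)$ for $i=a,\dots,b$. Indeed, this reads $j-2^a>s-2^a$ when $i=a$, and $j>s$ otherwise. Thus $2^g$ divides $\binom{d}{j}$, and by Lemma~\ref{integral} it divides $E_j(w)$. We conclude that
\[ H_{s+1}\equiv\dots\equiv H_{s+g-1}\equiv 0\pmod{2^g}. \]
By (\ref{room}), we may apply (\ref{Hrec}) with $j=s,s-1,\dots,2^a$ in turn. This gives $H_{2^a}\equiv 0$ modulo $2^g$. Then (\ref{EH}) yields
\[ E_{2^a}(w)\equiv 2^{g-1}\not\equiv 0\pmod{2^g}, \]
which proves the first assertion of Theorem~\ref{rationalthm}.\\

\noindent \textbf{(\ref{rational}.3)} It remains to count the exceptions. Let $d\leq B$ be a multiple of $4$ for which the admissibility condition fails at the terms $2^a<2^b$. Put $u=2^{a+1}-(d\bmod 2^{a+1})$. Then $a\geq 2$, the number $u$ is a positive multiple of $4$, and $b\geq a+u$. Hence
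\[ d\equiv 2^{a+1}-u\pmod{2^{a+u}} \qquad\text{and}\qquad d\geq 2^{a+u}. \]
For given $a$ and $u$, at most $B/2^{a+u}$ integers $d\leq B$ satisfy these conditions. So the number of exceptions is at most
\[ B\sum_{a\geq 2}2^{-a}\sum_{i\geq 1}2^{-4i}=\frac{B}{30}. \]
Since $\frac14-\frac1{30}=\frac{13}{60}$, Theorem~\ref{rationalthm} follows. \hfill $\blacksquare$

\section{The degrees $3\cdot 2^k$} \label{twelve}

\noindent \textbf{(\ref{twelve}.1)} We prove Theorem~\ref{twelvethm}. Let $p=2$ and write $d=6n$ with $n=2^{k-1}$. Squaring the congruence $(1+X)^n\equiv 1+X^n$ modulo $2$, and then cubing, we find that modulo $4$
\begin{equation} \label{modfour}
\begin{aligned}
 (1+X)^{2n}&\equiv 1+2X^n+X^{2n},\\
 (1+X)^{6n}&\equiv 1+2X^n+3X^{2n}+3X^{4n}+2X^{5n}+X^{6n}.
\end{aligned}
\end{equation}
Starting from (\ref{normal}), translate a common root of $f$ and $P_{4n}$ to $0$. The roots still lie in $\OO$, so all $a_j$ lie in $\OO$, and now $a_{4n}=a_{6n}=0$. By (\ref{modfour}),
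\[ \overline{f}=x^{4n}\bigl(x^{2n}+\overline{a}_{2n}\bigr) \qquad\text{and}\qquad \overline{P}_{2n}=x^{2n}+\overline{a}_{2n}. \]
Since $Z$ has at least two residue classes, $a_{2n}$ is a unit. So the roots of $f$ in $\mm$ have mass $4n$, and any common root of $f$ and $P_{2n}$ is a unit. After scaling by this unit, we may assume that $f(1)=P_{2n}(1)=0$. By (\ref{modfour}), these two equations give
\[ 1+2a_n+3a_{2n}+2a_{5n}\equiv 0 \qquad\text{and}\qquad 1+2a_n+a_{2n}\equiv 0 \pmod{4\OO}. \]
Subtracting, we get $a_{5n}\equiv a_{2n}$ modulo $2\OO$. So $a_{5n}$ is a unit too.

The coefficient of $x^{n-1}$ in $f'/d=P_{d-1}$ is $\binom{6n-1}{n-1}a_{5n}$, which is a unit by (\ref{kummer}). Since $P_{d-1}\in\OO[x]$ is monic, it has at most $n-1$ roots in $\mm$, counted with multiplicity. Therefore
\[ \sum_{z\in Z\cap\mm}(n_z-1)\leq n-1, \qquad\text{whereas}\qquad \sum_{z\in Z\cap\mm}n_z=4n. \]
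So $f$ has at least $3n+1$ distinct roots in $\mm$, each of multiplicity at most $n$. The other roots include $1$ and have total mass $2n$. In all, there are at least $3n+2$ distinct roots, and no multiplicity exceeds $2n$. \hfill $\blacksquare$\\

\noindent \textbf{(\ref{twelve}.2)} Our results fall short of Conjecture~\ref{CAconj} in two ways. First, they do not exclude counterexamples whose roots are mostly simple and generate a highly ramified field. For this reason, degrees such as $20$ and $24$ remain open. Second, Theorem~\ref{mainthm} says nothing unless $p^k$ is large in terms of $m$. The main loss comes from multiplying the $T$ sequences $S_h$, which makes the order of the recurrence exponential in $T$. It would be interesting to know whether $\nroots(f)>p^k$ holds for every prime power $p^k$ dividing $d$. We have not been able to prove this.

\end{document}
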